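\documentclass[12pt]{iopart}
\begin{document}

\title{Statistics of anomalously localized states across the band of the one-dimensional Anderson model: crossover to the center-of-band anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that an eigenfunction of energy $E$ in a chain with weak Gaussian disorder has an intensity $|\psi|^2\geq p$ at a given site, with $p$ much larger than the inverse localization length $1/\ell$. Its logarithmic asymptotic is derived rigorously on the lattice, uniformly in the energy inside the band and up to intensities of order one. For $1/\ell\ll p\ll 1$ it equals $-\kappa(E/p)\,p\,\ell$. The function $\kappa(\omega)$ connects the exponent $\kappa(0)=0.8309...$, found by Kravtsov and Yudson at $E=0$, with the normal value $\kappa(\infty)=1$. Thus for rare states the center-of-band anomaly has the width $|E|\sim|\psi|^2$, which does not depend on disorder and far exceeds the Kappus-Wegner window. The crossover is not monotonic: $\kappa$ has a linear cusp at $\omega=0$ and approaches its limit from above, as $1+2/(3\omega^2)$. We also find the optimal potential at $E=0$ in closed form and prove that the optimal state changes discontinuously at a finite $\omega$.
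\end{abstract}

\pacs{72.15.Rn, 73.20.Fz, 73.23.-b}

\section{Introduction}

Rare eigenstates probe properties of a disordered system that typical ones do not reveal. We consider them in the one-dimensional Anderson model \cite{Anderson},
\begin{equation}\label{model}
\psi_{n-1}+\psi_{n+1}+\varepsilon_n\psi_n=E\psi_n ,\qquad E=2\cos k ,
\end{equation}
where the $\varepsilon_n$ are independent Gaussian variables with zero mean and variance $\sigma^2\ll1$. A typical state extends over the length $\ell=8\sin^2k/\sigma^2$. An anomalously localized state (ALS) has $|\psi_n|^2\ell\gg1$ at some site.

The band center is a special point of this model. In the window $|E|\sim\sigma^2$ the density of states $\nu(E)$ and the Lyapunov exponent deviate from their regular values \cite{KW,DG}, and the crossover of the Lyapunov exponent across this window is known \cite{DG,THI}. For the distribution of the intensity in a long chain of length $L$, two cases have been solved. The ``normal'' law is \cite{Mirlin,KY-Ann}
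\begin{equation}\label{normal}
P_{norm}(|\psi|^2)=\frac{\ell}{L}\,\frac{\exp(-|\psi|^2\ell)}{|\psi|^2}.
\end{equation}
Exactly at $E=0$, Kravtsov and Yudson \cite{KY} used their solution for the generating function \cite{KY-Ann,KY-PRB} to obtain the tail
\begin{equation}\label{KYtail}
P_{an}(|\psi|^2)\propto\frac{\exp(-\kappa_0|\psi|^2\ell)}{|\psi|^6},\qquad
\kappa_0=\frac{1}{4\sin^2\phi_c}=0.8309...,
\end{equation}
where $\cot\phi_c=\sinh(\xi_c/2)$ and $\sinh\xi_c-\xi_c=\pi$.

Both formulas are derived by letting $\sigma\to0$ at fixed $|\psi|^2\ell$, which leaves open how far into the tail they hold. Moreover, the separation of variables behind Eq.(\ref{KYtail}) was found only at $E=0$. To our knowledge, it has not been determined at which energies, or in what way, one law turns into the other. The present paper answers these questions for the exponent.

We work in the infinite chain, with the part of the density of states that is carried by intensities above $p$:
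\begin{equation}\label{W}
\fl W(p,E)=\Big\langle\sum_j\delta(E-E_j)\,|\psi^{(j)}_0|^2\,
\Theta\big(|\psi^{(j)}_0|^2-p\big)\Big\rangle .
\end{equation}
In the notation above, $W=\nu L\int_p^1 qP(q)\,dq$, so that Eq.(\ref{normal}) gives $W=\nu e^{-p\ell}$. Define
\begin{equation}\label{I}
I(p,E)=\inf\ \frac12\sum_n u_n^2 ,
\end{equation}
the infimum being taken over all potentials $\varepsilon_n=u_n$ for which Eq.(\ref{model}) has a solution with $\psi_0=1$ and $\sum_n\psi_n^2\leq1/p$.

Our first result is that this quantity controls the whole tail. {\it Fix $E_0<2$, $p_0<1$ and $0<\delta<1$ with $(1+\delta)p_0<1$. There is a number $X$ such that}
\begin{equation}\label{LD}
\fl I\big((1-\delta)p,E\big)-\delta p\ \leq\ -\sigma^2\ln W(p,E)\ \leq\ I\big((1+\delta)p,E\big)+\delta p
\end{equation}
{\it for all $|E|\leq E_0$ and $X\sigma^2\leq p\leq p_0$.} In particular, $-\sigma^2\ln W\to I$ as $\sigma\to0$ at every $p$ where the monotonic function $I(p,E)$ is continuous.

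When the state is wide compared with the lattice constant, $I$ takes a scaling form. {\it If $p\to0$ and $p\ell\to\infty$, at arbitrary relative rates, then uniformly in $|E|\leq E_0$}
\begin{equation}\label{main}
\ln W(p,E)=-\big[\kappa(E/p)+o(1)\big]\,p\,\ell .
\end{equation}
Here $\kappa$ is the even continuous function
\begin{equation}\label{kappa}
\kappa(\omega)=\frac18\min A,\qquad A=\int_{-\infty}^{\infty}(v^2+m^2)\,dt ,
\end{equation}
where the minimum runs over real $v(t)$, $m(t)$ for which the system
\begin{equation}\label{xy}
\dot x=-(\omega+v-m)\,y,\qquad \dot y=(\omega+v+m)\,x
\end{equation}
has a solution with $x(0)=1$ and $N=\int(x^2+y^2)\,dt\leq1$. The functions $x$ and $y$ are the envelopes of $\psi$ on even and odd sites, while $v$ and $m$ are the smooth and the staggered parts of the potential. We prove that
\begin{eqnarray}
\kappa(\omega)=\kappa_0+\frac{c_0}{4}\,|\omega|+o(\omega),\qquad&\omega\to0,\label{cusp}\\
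\kappa(\omega)=1+\frac{2}{3\omega^2}+O(|\omega|^{-3}),\qquad&|\omega|\to\infty,\label{large}
\end{eqnarray}
with a constant $0<c_0<\infty$ defined in Eq.(\ref{c0}).

Equations (\ref{main}), (\ref{cusp}) and (\ref{large}) are the central result. They show that the anomalous exponent $\kappa_0$ governs all states with $\max(\sigma^2,|E|)\ll|\psi|^2\ll1$. This includes the entire Kappus-Wegner window, and also energies far outside it. They show in addition that the anomaly changes sign. Compared with Eq.(\ref{normal}), ALS are exponentially enhanced at small $|E|/p$ and exponentially suppressed at large fixed $|E|/p$.

The two regimes differ in the shape of the optimal state, as measured by the ratio $y(0)=\psi_1/\psi_0$. At $\omega=0$ this ratio is $\pm\tan\phi_c$. {\it There are $c>0$ and $0<\omega_1\leq\omega_2<\infty$ such that every minimizer of Eq.(\ref{kappa}) satisfies}
\begin{equation}\label{jump}
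\mbox{\it either}\quad |y(0)|\geq c\qquad\mbox{\it or}\quad y(0)=0 .
\end{equation}
{\it Only the first type occurs for $|\omega|<\omega_1$ and only the second for $|\omega|>\omega_2$. At $\omega_1$ and at $\omega_2$ the two types coexist.}

The description of ALS by an optimal fluctuation, and the picture of a Bragg mirror built by disorder, come from Refs.\cite{MK,SA,ARS}. A period-doubling mirror was suggested in Ref.\cite{KY} as the cause of $\kappa_0<1$. The two-component form (\ref{xy}) of the band-center problem is standard, see e.g.\ Ref.\cite{RT}. Related rigorous work concerns the shape of typical eigenfunctions \cite{RV,Ducatez} and the commensurability effects for potentials that create an eigenvalue inside the band \cite{Liu}.

In section \ref{sec-LD} we prove Eq.(\ref{LD}), and in section \ref{sec-scaling} we reduce it to Eq.(\ref{main}). Section \ref{sec-kappa} contains the solution at $\omega=0$ and the two asymptotics of $\kappa$. The discontinuity (\ref{jump}) is established in section \ref{sec-jump}, and section \ref{sec-concl} discusses the results. One auxiliary estimate is left to the Appendix.

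\section{Probability $W(p,E)$ of anomalously localized states and the optimal potential}
\label{sec-LD}

Below, $C$ and $c$ are positive constants independent of $\sigma$, $E$ and $p$. For sequences and functions, $\|\cdot\|$ is the quadratic norm, and $\|u\|_1=\sum|u_n|$.

\subsection{Typical disorder and trial potentials}

Describe a real solution on the bond $(n,n+1)$ by a complex amplitude $\zeta_n=e^{ikn}a_n$, with $\psi_n=\Re\,\zeta_n$ and $\psi_{n+1}=\Re(e^{ik}\zeta_n)$. Then
$|\zeta_n|^2\sin^2k=\psi_n^2+\psi_{n+1}^2-E\psi_n\psi_{n+1}$. This form is comparable to $\psi_n^2+\psi_{n+1}^2$ and is symmetric under reflection of the chain. Eq.(\ref{model}) becomes
\begin{equation}\label{transfer}
a_n=(1+\varepsilon_nK_n)\,a_{n-1},\qquad
K_na=\frac{i}{2\sin k}\big(a+e^{-2ikn}\bar a\big).
\end{equation}
The transfer matrices $\Pi^\varepsilon_{j,l}=(1+\varepsilon_jK_j)\cdots(1+\varepsilon_{l+1}K_{l+1})$ are real-linear maps of determinant one, with norm at most $e^{C\|\varepsilon\|_1}$. By the phase we mean $\arg\zeta$ modulo $\pi$. We need three facts.

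{\it (a) Typical disorder is harmless on scales below $\ell$.} On a segment of $n$ sites with $n\sigma^2\leq c$, let $G$ be the set of potentials $g$ for which $|\sum g_j|$ and all $\|\Pi^g_{j,l}-1\|$ are at most $C\sigma\sqrt n$. The products that start at the left end form a martingale with $\langle\|\Pi-1\|^2\rangle\leq Cn\sigma^2$, and the other products are ratios of these. By Doob's inequality, ${\rm Prob}(G)\geq3/4$ for a suitable constant in the definition of $G$. For any potential $u$,
\[
\Pi^{u+g}_{j,l}=\Pi^g_{j,l}+\sum_{l<i\leq j}\Pi^g_{j,i}\,u_iK_i\,\Pi^{u+g}_{i-1,l}.
\]
Subtracting the same identity with $g=0$ and using Gronwall's inequality, we get
\begin{equation}\label{stab}
\|\Pi^{u+g}_{j,l}-\Pi^{u}_{j,l}\|\leq C\sigma\sqrt n\;e^{C\|u\|_1},\qquad g\in G .
\end{equation}
We combine this with the two standard tools of Gaussian large deviations:
\begin{eqnarray}
{\rm Prob}\{{\rm dist}(\varepsilon,G)\geq d\}\leq\exp(-d^2/2\sigma^2),\label{borell}\\
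{\rm Prob}\{\varepsilon-u\in G\}\geq{\textstyle\frac12}\exp\big(-\|u\|^2/2\sigma^2-2\|u\|/\sigma\big).\label{shift}
\end{eqnarray}
The first is the Gaussian isoperimetric inequality \cite{Borell}, valid for the Euclidean distance to any set of probability at least $1/2$. The second follows by shifting the Gaussian measure by $u$ and keeping those $g\in G$ for which $\sum u_jg_j\leq2\sigma\|u\|$.

{\it (b) Steering.} On a segment of $n\geq n_0$ sites, some potential with $|u_j|\leq C/n$ takes any given phase to any other and multiplies $|\zeta|$ by at least $8$. This can be done in either direction of propagation.

Indeed, a constant potential $\tau$ on $l$ sites replaces $k$ by $k'$, where $2\cos k'=E-\tau$. For $|\tau|\leq4\pi/l$ its action on $\zeta$ is the rotation by $lk'$, up to $O(1/l)$. In this range $lk'$ varies by at least $4\pi$, so every phase can be reached, with $|\zeta|$ changed by a factor $1+O(1/l)$. Next, the potential $u_j=(\gamma/l)\sin k\,\sin2(\alpha+jk)$, acting on $\zeta_0=e^{i\alpha}$, gives
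\[
\ln|\zeta_l|=\frac{\gamma}{2l}\sum_{j=1}^l\sin^22(\alpha+jk)+O(\gamma^2).
\]
For $\alpha=0$ or $\alpha=\pi/4$ the sum is at least $l/2$, so the gain exceeds $e^{\gamma/8}$ for a small fixed $\gamma$. Alternating these two operations a bounded number of times proves the statement.

{\it (c) Tails.} For the solution that decays at $+\infty$, put $Q=\sum_{j>0}\psi_j^2/|\zeta_0|^2$. Cover the sites $j>0$ by blocks of lengths $n_i=2^in$, $i\geq0$. Apply (b) in each block, so that the amplitude grows from right to left. For $n\geq n_0$ and any prescribed phase of $\zeta_0$, this gives a potential with
\begin{equation}\label{tail}
\|u\|^2\leq C/n,\qquad Q\leq Cn .
\end{equation}
The counterpart for the random potential is
\begin{equation}\label{rtail}
{\rm Prob}\{Q\leq Cn\}\geq\exp(-C/n\sigma^2),\qquad n_0\leq n\leq c/\sigma^2 .
\end{equation}
To prove it, keep only the blocks with $n_i\sigma^2\leq c$. With probability at least $1/2$, the half-line beyond them has $Q\leq C/\sigma^2$, as shown in the Appendix. Now reveal the blocks from right to left. In each, choose $u$ from (b) for the incoming phase and require $\varepsilon-u\in G$. By Eq.(\ref{stab}) the gain is at least $4$ if $c$ is small. By Eq.(\ref{shift}) the conditional probability is at least $\exp(-C/n_i\sigma^2)$. The product of these probabilities is at least $\exp(-2C/n\sigma^2)$, and $Q\leq C\sum_i16^{-i}n_i$.

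Attaching two tails (\ref{tail}) with $n\sim c/p$ to the origin shows that
\begin{equation}\label{Ibound}
I(p,E)\leq Cp
\end{equation}
for small $p$. For the remaining $p\leq(1+\delta)p_0$, take $\psi_j=b^{|j|}$ with a small fixed $b$ for $|j|\leq2$, read off the potential at $|j|\leq1$ from Eq.(\ref{model}), and attach tails with $n=n_0$.

\subsection{Reduction to a finite segment}

Almost surely the spectrum is pure point, and at a fixed $E$ there is a unique square-summable $\chi$ that has $\chi_0=1$ and solves Eq.(\ref{model}) at all $n\neq0$ \cite{CL}. Since $\partial E_j/\partial\varepsilon_0=|\psi_0^{(j)}|^2$, integration over $\varepsilon_0$ in Eq.(\ref{W}) (spectral averaging \cite{SW}) gives
\begin{equation}\label{Wpoint}
W(p,E)=\big\langle\rho_\sigma(E-\chi_1-\chi_{-1})\,\Theta(1/p-\|\chi\|^2)\big\rangle ,
\end{equation}
where $\rho_\sigma$ is the centered Gaussian density of variance $\sigma^2$. This formula defines $W$ at every $E$.

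Let $\Lambda$ be a segment around the origin. Restrict the Hamiltonian to $\Lambda$, and add to the potential at each end site the ratio of $\chi$ at the outer neighbor to $\chi$ at that site. These two ratios depend only on the disorder outside $\Lambda$. Denote the resulting matrix by $H_\Lambda$, its eigenvalues by $e_j$, and its normalized eigenvectors by $\varphi^{(j)}$. Continue each $\varphi^{(j)}$ beyond the two ends by multiples of $\chi$. Put $F_j=|\varphi^{(j)}_0|^2$ if the continued vector satisfies $|\varphi^{(j)}_0|^2\geq p\|\varphi^{(j)}\|^2$, and $F_j=0$ otherwise.

Consider the density $w(e)=\langle\sum_jF_j\,\delta(e-e_j)\rangle$. Integration over $\varepsilon_0$ gives Eq.(\ref{Wpoint}) with $E$ replaced by $e$ inside $\Lambda$. By dominated convergence, this expression is continuous in $e$.

We can integrate instead over the mean $\tau$ of the $\varepsilon_n$ in $\Lambda$. This variable has variance $s^2=\sigma^2/|\Lambda|$ and is independent of the differences $\varepsilon_n-\tau$. It shifts all the $e_j$ and does not affect the $F_j$. The result is again continuous in $e$, and therefore
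\begin{equation}\label{conv}
W(p,E)=w(E),\qquad w(e)=\Big\langle\sum_jF_j\,\rho_s\big(e-(e_j-\tau)\big)\Big\rangle .
\end{equation}
In the next two subsections we first fix a large $T$ and then a small $\eta$. The symbol $o(1)$ refers to the subsequent limit $p/\sigma^2\to\infty$.

\subsection{Upper bound on $W$}\label{sec-upper}

Take $\Lambda=[-M,M]$ with $M=\lceil T/p\rceil$, so that $sM=o(1)$. Eq.(\ref{conv}) implies $w(E+h)+w(E-h)\geq2e^{-h^2/2s^2}w(E)$. Integrating over $0<h<s$, we obtain
\[
W\leq s^{-1}\langle Z\,1_{\cal A}\rangle,\qquad Z=\sum_{|e_j-E|\leq s}|\varphi_0^{(j)}|^2 ,
\]
where ${\cal A}$ is the event that $F_j\neq0$ for some $j$ with $|e_j-E|\leq s$.

To bound $Z$, let $f$ solve Eq.(\ref{model}) with $f_0=0$, $f_1=1$, and put $B=\max_{0\leq n\leq M}|f_n|$. Let $\tilde f_n=(1-n/M)f_n$ for $0\leq n\leq M$, and $\tilde f_n=0$ otherwise. The vector $(H_\Lambda-E)\tilde f$ differs from the unit vector at the origin by at most $2B/M$ at each site. Projecting onto the eigenvectors with $|e_j-E|\leq s$ gives
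\[
\sqrt Z\leq s\|\tilde f\|+CB/\sqrt M\leq CB/\sqrt M .
\]
By Eq.(\ref{stab}), $B\leq C\exp(C\sqrt M\,d)$, where $d={\rm dist}(\varepsilon,G)$. Hence, by Eq.(\ref{borell}), each moment of $B$ is bounded. H\"older's inequality now yields
\begin{equation}\label{holder}
W\leq C_\eta\,(\sqrt p/\sigma)\,{\rm Prob}({\cal A})^{1-\eta}.
\end{equation}

On ${\cal A}$, write $\varepsilon=g+u$ with $g\in G$ and $\|u\|=d$. We claim that
\begin{equation}\label{dist}
d^2/2\geq I\big((1-\delta)p,E\big)-Cp/\sqrt T .
\end{equation}
By Eq.(\ref{Ibound}) we may assume $d^2\leq Cp$, so that $\|u\|_1\leq C\sqrt T$. In $\Lambda$, the vector $\varphi^{(j)}/\varphi^{(j)}_0$ solves Eq.(\ref{model}) with the potential $u+g+(E-e_j)$, whose last term has $\|\cdot\|_1=o(1)$. Its amplitudes are mutually comparable, with constants depending on $T$. They are therefore bounded, because its squared norm is at most $1/p$.

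By Eq.(\ref{stab}), the solution $\psi$ for the potential $u$ alone, with the same $\zeta_0$, differs from this vector by $o(1)$ throughout $\Lambda$. Thus $\sum_\Lambda\psi_n^2\leq(1+o(1))/p$, and on each side of the origin there is a bond with $|\zeta|^2\leq C/T$. Cut $u$ at these two bonds and attach the tails (\ref{tail}) with $n=\lceil\sqrt T/p\rceil$. This adds at most $C/(p\sqrt T)$ to $\|\psi\|^2$ and at most $Cp/\sqrt T$ to $\|u\|^2$, which proves Eq.(\ref{dist}) for large $T$.

Eqs.(\ref{borell}), (\ref{Ibound}), (\ref{holder}) and (\ref{dist}) give the left inequality in Eq.(\ref{LD}).

\subsection{Lower bound on $W$}

Choose $u$ and $\psi$ admissible for $I((1+\delta)p,E)$, with $\|u\|^2/2$ within $\delta p/2$ of the infimum. On each side of the origin, within the distance $T/p$, pick a bond with $|\zeta|^2\leq C/T$. Let $\Lambda$ consist of the sites between these bonds, together with a block of $n=\lceil\sqrt T/p\rceil$ sites at each end.

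By Eq.(\ref{rtail}), both outer half-lines have $Q\leq Cn$ with probability at least $\exp[-Cp/(\sigma^2\sqrt T)]$. Fix such an outer potential, and use (b) in the two blocks to join $\psi$ to the decaying solutions. We obtain a potential $\tilde u$ on $\Lambda$, with $\|\tilde u\|^2\leq\|u\|^2+Cp/\sqrt T$, for which $E$ is an eigenvalue of $H_\Lambda$. For large $T$ the continued eigenvector has $\psi_0=1$ and $\|\psi\|^2\leq1/[(1+\delta/2)p]$. Its amplitudes in $\Lambda$ lie between two positive constants depending on $T$.

Now let $\varepsilon=\tilde u+g$ with $g\in G$. Follow the solution of energy $e$ that obeys the left boundary condition, treating $E-e$ as a constant potential. At the right end, Eq.(\ref{transfer}) and the conservation of area give
\[
\frac{\partial\arg\zeta}{\partial e}=-\frac{\sum_\Lambda\psi_j^2}{|\zeta|^2\sin k}\leq-\frac{c_T}{p},\qquad|e-E|\leq p .
\]
By Eq.(\ref{stab}), $g$ changes this phase by $o(1)$. Hence there is an eigenvalue $e_j=E+o(p)$, whose eigenvector, suitably normalized, differs from $\psi$ by $o(1)$ throughout $\Lambda$. We conclude that
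\begin{equation}\label{event}
|e_j-E|\leq\eta p,\qquad F_j\geq p,\qquad|\tau|\leq Cp .
\end{equation}
By Eq.(\ref{shift}), the probability ${\cal P}$ that Eq.(\ref{event}) holds for some $j$ satisfies
\[
-\sigma^2\ln{\cal P}\leq\|u\|^2/2+Cp/\sqrt T+o(p).
\]

It remains to pass from an energy interval to the point $E$. Under the conditions (\ref{event}),
\[
\rho_s(\tau+E-e_j)\geq\rho_s(\tau)\exp(-CT\eta p/\sigma^2).
\]
The left-hand side does not depend on $\tau$, and the conditions confine $\tau$ to an interval of length at most $2\eta p$. Integrating over $\tau$ and using Eq.(\ref{conv}), we find $W\geq(2\eta)^{-1}{\cal P}\exp(-CT\eta p/\sigma^2)$. This gives the right inequality in Eq.(\ref{LD}).

\section{Scaling form of $I(p,E)$ at $p\ll1$}
\label{sec-scaling}

We show that along any sequence with $p\to0$, $|E|\leq E_0$ and $E/p\to\omega\in[-\infty,\infty]$,
\begin{equation}\label{gamma}
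\frac{I(p,E)}{8p\sin^2k}\to\kappa(\omega),\qquad\kappa(\pm\infty)\equiv1 .
\end{equation}
Since the sequence is arbitrary, a diagonal argument then shows that $\kappa$ is continuous on $[-\infty,\infty]$ and that the convergence is uniform. Together with Eq.(\ref{LD}), this proves Eq.(\ref{main}).

\subsection{Finite $\omega$}

In terms of $x_j=(-1)^j\psi_{2j}$ and $y_j=(-1)^j\psi_{2j+1}$, Eq.(\ref{model}) reads
\[
x_{j+1}-x_j=-(E-u_{2j+1})\,y_j,\qquad y_j-y_{j-1}=(E-u_{2j})\,x_j .
\]
Put $t=pj$, $u_{2j}=-p(v+m)$ and $u_{2j+1}=-p(v-m)$. This is a difference scheme for Eq.(\ref{xy}), with $\|u\|^2/2=pA$ and $p\|\psi\|^2=N$. In polar coordinates, $z=x+iy=re^{i\theta}$, Eq.(\ref{xy}) becomes
\begin{equation}\label{polar}
\dot r=r\,m\sin2\theta,\qquad\dot\theta=\omega+v+m\cos2\theta .
\end{equation}

For nearly optimal lattice potentials, the step functions $v$ and $m$ are bounded in $L^2$ by Eq.(\ref{Ibound}). On a bounded interval of $t$ the amplitudes are mutually comparable, hence bounded because $N\leq1$. The interpolated paths are then equicontinuous. Along a subsequence, $v$ and $m$ converge weakly and $z$ converges locally uniformly. The limit solves Eq.(\ref{xy}), and neither $A$ nor $N$ increases in the limit. Thus $\liminf I/8p\geq\kappa(\omega)$. The same compactness argument shows that the minimum in Eq.(\ref{kappa}) is attained.

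Conversely, take a minimizer. Since $r(0)\geq1$ and $N\leq1$, the function $\sin2\theta$ does not vanish identically on $[0,4]$. On this interval subtract a small multiple of $\sin2\theta$ from $m$, and adjust $v$ so that $\theta(t)$ is unchanged. This makes $N<1$ at an arbitrarily small cost in $A$. Discretize the new path between a negative and a positive time at which $r\leq\eta$, and attach the tails (\ref{tail}) with $n=\lceil1/\eta p\rceil$. They add $O(\eta)$ to $A$ and $N$. Hence $\limsup I/8p\leq\kappa(\omega)$.

\subsection{Infinite $\omega$}

Put $t=pn/2$ and $u_n=-p\,V(t)\sin k$, so that $\|u\|^2/2=p\sin^2k\,\|V\|^2$. Eq.(\ref{transfer}) is a difference scheme for $\dot a=-iV(a+e^{-2ikn}\bar a)$. Because $p/|E|\to0$, both $e^{2ikn}$ and $e^{4ikn}$ tend weakly to zero as functions of $t$.

Let $v$ and $\mu$ be weak limits of $V$ and $Ve^{-2ikn}$. Bessel's inequality gives $\liminf\|V\|^2\geq2\|\mu\|^2$. The limiting amplitude obeys $\dot a=-i(va+\mu\bar a)$ with real $v$, and it has $|a(0)|\geq1$ and $\|a\|\leq1$. The total variation of $|a|$ is at least $2$, so $2\leq\int|\mu||a|\,dt\leq\|\mu\|$. Therefore $\liminf\|V\|^2\geq8$.

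For the opposite bound, take $b>2$ and
\begin{equation}\label{bragg}
a=\frac{1}{1+b|t|},\qquad V=2b\,a\,{\rm sgn}(t)\,\sin2kn .
\end{equation}
This $a$ solves the limiting equation, with $\|a\|^2=2/b<1$ and $\|V\|^2\to4b$. We attach tails as before and let $b\to2$. This completes the proof of Eq.(\ref{gamma}).

\section{The function $\kappa(\omega)$ and its asymptotics}
\label{sec-kappa}

\subsection{Action on a half-line}

Let $S_\omega(z)$ be the infimum of the action $\int_0^\infty{\cal L}\,dt$, where ${\cal L}=v^2+m^2+r^2/2$, over the solutions of Eq.(\ref{xy}) that start at $z$. A path of finite action has $r\to0$. Rotation by $\pi/2$ is a symmetry of this problem. Reversal of time, and reflection in an axis or a diagonal, change the sign of $\omega$. Rescaling gives $S_\omega(z)=\omega S_1(z/\omega)$ for $\omega>0$.

Take a path on the whole line with $x(0)=1$, and multiply it by $\lambda>0$. Its action obeys
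\begin{equation}\label{lower}
{\cal S}\equiv A+\lambda^2N/2\geq S_\omega(\lambda z(0))+S_{-\omega}(\lambda z(0)).
\end{equation}
This gives lower bounds on $\kappa$. For upper bounds, note that the path $z(Nt)$ has unit norm and corresponds to the parameter $N\omega$. Hence
\begin{equation}\label{upper}
8\kappa(N\omega)\leq AN\leq{\cal S}^2/2\lambda^2 .
\end{equation}

We estimate $S_\omega$ by the Hamilton-Jacobi method. For a differentiable function $F(z)$, put $DF=xF_y+yF_x=F_\theta\cos2\theta+rF_r\sin2\theta$. Completing the squares gives, along any path,
\begin{eqnarray}
{\cal L}+\frac{dF}{dt}=\Big(v+\frac{F_\theta}{2}\Big)^2+\Big(m+\frac{DF}{2}\Big)^2+{\cal R}[F]+\omega F_\theta,\label{squares}\\
{\cal R}[F]=\frac{r^2}{2}-\frac{F_\theta^2+(DF)^2}{4}=\frac{r^2-y^2F_x^2-x^2F_y^2}{2}.\nonumber
\end{eqnarray}
The choice $F=\sqrt2\,r$ yields the non-negative quantity
\begin{equation}\label{excess}
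\fl{\cal E}\equiv{\cal L}+\sqrt2\,\dot r=v^2+\Big(m+\frac{r\sin2\theta}{\sqrt2}\Big)^2+\frac{r^2}{2}\cos^22\theta .
\end{equation}
Thus the action on a half-line equals $\sqrt2\,r(0)+\int{\cal E}\,dt$, and it bounds $\sqrt2\,r(t)$ at all times.

\subsection{Optimal fluctuation at $\omega=0$}

At $\omega=0$ the variables $x$ and $y$ separate, as they do in the equation for the generating function \cite{KY-Ann,KY-PRB}. For every constant $\beta$, the function
\begin{equation}\label{Fbeta}
F^\beta=\int_0^x\sqrt{1+\beta q^2}\,dq+\int_0^y\sqrt{1-\beta q^2}\,dq
\end{equation}
has ${\cal R}[F^\beta]=0$. For $0<y\leq x$, determine $\beta(z)$ from $\partial_\beta F^\beta=0$, that is, from
\begin{equation}\label{beta}
\int_0^x\frac{q^2\,dq}{\sqrt{1+\beta q^2}}=\int_0^y\frac{q^2\,dq}{\sqrt{1-\beta q^2}} .
\end{equation}
The left side decreases with $\beta$ and the right side increases. At $\beta=1/y^2$ they equal $y^3(\sinh\xi-\xi)/4$ and $\pi y^3/4$, where $x/y=\sinh(\xi/2)$. Hence a unique root in $[0,1/y^2]$ exists exactly when $\phi_c\leq\theta\leq\pi/4$.

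In this sector put $U=F^{\beta(z)}$. The function $U$ is homogeneous of degree one, and
\[
U_x=\sqrt{1+\beta x^2},\qquad U_y=\sqrt{1-\beta y^2},\qquad{\cal R}[U]=0 .
\]
Here $U/r$ coincides with the exponent $b(\theta)$ of Ref.\cite{KY}. On the ray $\theta=\phi_c$ we have $U_y=0$ and $U_x=1/\sin\phi_c$.

For $0\leq\theta<\phi_c$ we define $U=x/\sin\phi_c$, which has ${\cal R}[U]>0$ there. We then extend $U$ to the plane by reflections. The result is continuously differentiable for $z\neq0$, since Eq.(\ref{beta}) continues across the diagonal with $\beta<0$. It satisfies ${\cal R}[U]\geq0$. It also satisfies $U\geq|x|/\sin\phi_c$, with equality only for $|y|\leq|x|\tan\phi_c$, because $U_y>0$ for $\phi_c<\theta\leq\pi/2$.

Eq.(\ref{squares}) gives $S_0\geq U$. Take $\lambda=\lambda_0\equiv2/\sin\phi_c$ in Eq.(\ref{lower}). Then ${\cal S}\geq\lambda_0^2$, and so $A\geq\lambda_0^2/2=8\kappa_0$.

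Equality requires $\theta(0)=\pm\phi_c$ and the vanishing of both squares in Eq.(\ref{squares}). For $t>0$ this means $\dot x=-\lambda_0y^2U_x$ and $\dot y=-\lambda_0x^2U_y$. This flow leaves the ray $\theta=\phi_c$ at once and, by Eq.(\ref{beta}), conserves $\beta$. Up to the sign of $y$, the path is therefore unique and even in $t$. For $t>0$ it is
\begin{eqnarray}
x=\tan\phi_c\,\sinh(\xi_1/2),\qquad y=\tan\phi_c\,\sin(\xi_2/2),\nonumber\\
\sinh\xi_1-\xi_1=\xi_2-\sin\xi_2,\qquad
\dot\xi_2=-\frac{4\sinh^2(\xi_1/2)}{\cos\phi_c},\label{instanton}\\
v-m=\lambda_0\,y\cosh(\xi_1/2),\qquad v+m=-\lambda_0\,x\cos(\xi_2/2),\nonumber
\end{eqnarray}
with $\xi_2(0)=\pi$. The potentials $v$ and $m$ are odd in $t$. Along this path $v^2+m^2=\lambda_0^2r^2/2$, so ${\cal S}=\lambda_0^2$ implies $N=1$. The path is thus admissible, and $\kappa(0)=\kappa_0$. At large $|t|$,
\begin{equation}\label{wings}
\fl r\simeq\frac{\sqrt2}{\lambda_0|t|},\qquad\vartheta\equiv\theta-\frac{\pi}{4}=O(t^{-2}),\qquad m\simeq-\frac1t,\qquad v=O(|t|^{-3}).
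\end{equation}

\subsection{Asymptotic at $|\omega|\gg1$}

Take $F=\sum_{j=1}^4r^js_j(\theta)/\omega^{j-1}$ with $s_1=2$, and write $M_j=s_j'\cos2\theta+js_j\sin2\theta$. The terms of order $r^2$, $r^3$ and $r^4$ in ${\cal R}[F]+\omega F_\theta$ cancel if
\[
\fl s_2'=\frac{M_1^2}{4}-\frac12,\qquad s_3'=\frac{M_1M_2}{2},\qquad
s_4'=\frac{(s_2')^2+M_2^2+2M_1M_3}{4}.
\]
Since $M_1=2\sin2\theta$, the first two equations are solved by
\[
\fl s_2=-\frac{\sin4\theta}{8},\qquad M_2=-\frac{\cos^32\theta}{2},\qquad s_3=\frac{\cos^42\theta}{16}+C_3 .
\]
The third then reads
\[
s_4'=\frac{\cos^24\theta+\cos^62\theta}{16}+\sin^22\theta\,\Big(3C_3-\frac{5}{16}\cos^42\theta\Big).
\]
Its angular average is $\frac1{32}+\frac5{256}+\frac32C_3-\frac5{256}$. A periodic $s_4$ exists for $C_3=-1/48$, which gives $s_3(0)=1/24$.

With this choice, ${\cal R}[F]+\omega F_\theta=O(r^5/|\omega|^3)$ for $r\leq|\omega|$. On a path of bounded action both $r$ and $\int r^2dt$ are bounded, so Eq.(\ref{squares}) shows that the action is at least $F-O(|\omega|^{-3})$. On the path defined by $v=-F_\theta/2$ and $m=-DF/2$ we have $dF/dt\leq-{\cal L}/2$. This path has bounded action, equal to $F+O(|\omega|^{-3})$. Thus, uniformly for bounded $r$,
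\begin{equation}\label{Slarge}
\fl S_\omega=F+O(|\omega|^{-3}),\qquad
S_\omega+S_{-\omega}=4r+\frac{2r^3s_3(\theta)}{\omega^2}+O(|\omega|^{-3}).
\end{equation}

For a minimizer, $r\leq\|m\|\,\|r\|\leq C$, so Eq.(\ref{Slarge}) applies in Eq.(\ref{lower}). Take $\lambda=4$, that is, $r=4/\cos\theta$. For large $|\omega|$ the explicit terms are smallest at $\theta=0$, and
\[
8\kappa(\omega)+8\geq16+\frac{16}{3\omega^2}-O(|\omega|^{-3}).
\]
This is the lower bound in Eq.(\ref{large}).

For the upper bound, join the two paths just constructed, for $\omega$ and $-\omega$, at $r=4$, $\theta=0$. After division by $\lambda=4$ we have a path with $A+8N=16+16/(3\omega^2)+O(|\omega|^{-3})$. Comparing this with Eqs.(\ref{lower}) and (\ref{Slarge}) at $\lambda=4\pm1/\omega$ shows that $N=1+O(1/|\omega|)$. The norm $N$ depends continuously on $\omega$, so $N\omega$ takes all large values. Eq.(\ref{upper}) now completes the proof of Eq.(\ref{large}).

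\subsection{Cusp at $|\omega|\ll1$}

The slow decay (\ref{wings}) makes the perturbation by $\omega$ singular: it changes the path completely at $|t|\sim1/|\omega|$. The cost of this change is
\begin{equation}\label{c0}
c_0=\lim_{R\to\infty}\Delta(R),\qquad\Delta(R)=\inf_{|z|=R}S_1(z)-\sqrt2\,R .
\end{equation}
The function $\Delta$ is non-decreasing, because ${\cal E}\geq0$ and a path crosses all smaller circles. It is positive, because Eq.(\ref{Slarge}) and rescaling give $S_1=2r+O(r^2)$ at small $r$. To see that it is bounded, descend along the diagonal with $v=-\omega$ and $m=-r/\sqrt2$. Then ${\cal E}=\omega^2$, and any radius $r$ is reached from above in a time less than $\sqrt2/r$. Hence $0<c_0<\infty$. In what follows we take $\omega\to+0$.

{\it Lower bound.} By compactness and the continuity of $\kappa$, minimizers converge along subsequences, locally uniformly, to the path (\ref{instanton}) or its mirror image. The two cases are treated alike. Multiply a minimizer by $\lambda_0$, and apply Eq.(\ref{squares}) with $F=U$ to both halves up to a fixed large time $T$. The terms $\pm\omega U_\theta$ cancel up to $o(\omega)$, because the limiting path is even. We obtain
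\begin{equation}\label{split}
8\kappa(\omega)\geq8\kappa_0+\sum_\pm\big[S_{\pm\omega}(z_\pm)-U(z_\pm)\big]-o(\omega),
\end{equation}
where $z_\pm=\lambda_0z(\pm T)$.

Let $z_1$ be either of these points. Its radius $r_1\sim1/T$ is small, while $\beta(z_1)$ is close to the constant value of $\beta$ on the limiting path. Let $F$ be the function (\ref{Fbeta}) with $\beta$ frozen at $\beta(z_1)$. It is defined in the whole disc $r\leq2r_1$, with $F(z_1)=U(z_1)$ and $F=x+y+\beta(x^3-y^3)/6+O(r^5)$. Thus
\[
F-\sqrt2\,r=-\sqrt2\,r(1-\cos\vartheta)+O(r^3|\vartheta|+r^5).
\]
Wherever $F\geq\sqrt2\,r$, it follows that $\vartheta=O(r^2)$, $F_\theta=O(r^3)$ and $F-\sqrt2\,r=O(r^5)$.

Consider a path from $z_1$ with action at most $2\sqrt2\,r_1$. It stays in the disc and has $\int r^3dt\leq Cr_1^2$. Use Eq.(\ref{squares}) until the first time at which $F\leq\sqrt2\,r$ or $r=\sqrt\omega$. At that time $F\leq\sqrt2\,r+O(\omega^{5/2})$, and the remaining action is at least $\sqrt2\,r+\omega\Delta(\omega^{-1/2})$. The total action is therefore at least
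\[
U(z_1)+\omega\,\big[c_0-Cr_1^2-o(1)\big].
\]
Paths with action above $2\sqrt2\,r_1$ satisfy this bound trivially. Inserting it into Eq.(\ref{split}) and then letting $T\to\infty$, we get $8\kappa\geq8\kappa_0+2c_0\omega-o(\omega)$.

{\it Upper bound.} A point $(r,\vartheta)$ near the diagonal can be joined to the diagonal, forward or backward in time, at the cost
\begin{equation}\label{join}
\int{\cal E}\,dt\leq C(r\vartheta^2+\omega^2/r).
\end{equation}
To do so, keep $m=-r\sin2\theta/\sqrt2$ and vary the angle linearly during a time $1/r$.

Next, for every small $\eta>0$ there is a point $z_2$ with
\[
r_2\geq1/\eta,\qquad r_2\cos^22\theta_2\leq\eta,\qquad S_1(z_2)<\sqrt2\,r_2+c_0+\eta .
\]
Indeed, take a path for $\omega=1$ that starts at a large radius $R$ and has $\int{\cal E}\,dt<c_0+\eta$. Suppose that $r\cos^22\theta>\eta$ until it reaches $r=1/\eta$. On that part, Eq.(\ref{excess}) gives $r\leq2{\cal E}/\eta$ and $|m|\leq{\cal E}/r+r\leq C_\eta{\cal E}$. Then $\ln(R\eta)\leq C_\eta(c_0+\eta)$, which is false for large $R$. By symmetry we may take $z_2$ near $\theta=\pi/4$.

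We now build a trial path. For $|t|\leq\omega^{-1/2}$, follow the curve (\ref{instanton}) multiplied by $\lambda_0$, with $v$ replaced by $v-\omega$. Since $v$ is odd, this replacement costs only $2\omega^{3/2}$. At the right end, join the diagonal, descend along it, join the point $\omega z_2$, and follow the rescaled path from $z_2$. At the left end do the same, with $z_2$ and its path reflected in the diagonal. By Eqs.(\ref{excess}), (\ref{wings}) and (\ref{join}),
\[
{\cal S}\leq\lambda_0^2+2\omega(c_0+C\eta)+o(\omega).
\]
The corresponding norm $N$ is continuous in $\omega$ and tends to $1$. Since $\eta$ is arbitrary, Eq.(\ref{upper}) gives $8\kappa\leq8\kappa_0+2c_0\omega+o(\omega)$. This proves Eq.(\ref{cusp}).

\section{Discontinuity of the optimal fluctuation at finite $\omega$}
\label{sec-jump}

Regard $\theta(t)$ and $m(t)$ as the independent variables in Eq.(\ref{kappa}), and write $\theta_0=\theta(0)$. By Eq.(\ref{polar}),
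\[
v=\dot\theta-\omega-m\cos2\theta,\qquad\ln r=-\ln\cos\theta_0+\int_0^tm\sin2\theta\,dt' .
\]
The only constraint is $N\leq1$. Under compactly supported variations $N$ is smooth, and its derivative is non-zero, as we saw in section \ref{sec-scaling}. A minimizer is therefore a stationary point of $A+\lambda^2N/2$ for some multiplier $\lambda^2\geq0$.

Put $q=\lambda^2\int_t^\infty r^2dt'$ for $t>0$ and $q=-\lambda^2\int_{-\infty}^tr^2dt'$ for $t<0$. Variation of $m$ and of $\theta$ gives
\begin{eqnarray}
m=v\cos2\theta-{\textstyle\frac12}\,q\sin2\theta,\label{ELm}\\
\dot v=m\,(2v\sin2\theta+q\cos2\theta)+{\textstyle\frac12}\lambda^2N\tan\theta_0\;\delta(t).\label{ELv}
\end{eqnarray}
On each half-line these equations have the first integral
\begin{equation}\label{integral}
v^2+2\omega v+m^2-\lambda^2r^2/2=0 .
\end{equation}
Its value is zero because $v$, $m$ and $r$ are square-integrable.

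If $\lambda=0$, then $v\,[(1+\cos^22\theta)v+2\omega]=0$. Continuity and square-integrability force $v=m=0$, which contradicts $N\leq1$. Hence $\lambda>0$ and $N=1$.

By Eqs.(\ref{ELm}) and (\ref{ELv}), the jumps of $v$ and $m$ at $t=0$ are $+\frac12\lambda^2\tan\theta_0$ and $-\frac12\lambda^2\tan\theta_0$. Subtracting Eq.(\ref{integral}) at $t=+0$ and $t=-0$, we find
\begin{equation}\label{dich}
\fl\tan\theta_0\,(2\omega+d_++d_-)=0,\qquad
d_\pm\equiv(v-m)\big|_{\pm0}=\sin\theta_0\,(2v\sin\theta_0+q\cos\theta_0)\big|_{\pm0}.
\end{equation}

We need bounds that are uniform in $\omega$. Since $\kappa$ is bounded, so are $\|v\|$, $\|m\|$ and $\max r$. By Eq.(\ref{ELm}), $\|q\sin2\theta\|$ is bounded too. The radius falls from $r(0)\geq1$ to $1/2$ somewhere in $[0,4]$, so Eq.(\ref{polar}) gives $\int_0^4\sin^22\theta\,dt\geq c$. The same equation gives $r\geq c$ on $[4,5]$, and hence $q\geq c\lambda^2$ on $[0,4]$. It follows that $\lambda\leq C$ and $|q|\leq C$. Eq.(\ref{integral}) then yields $|v|\leq2|\omega|+C$.

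If $\theta_0\neq0$, Eq.(\ref{dich}) now implies $|\sin\theta_0|\geq c|\omega|/(1+|\omega|)$. For small $\omega$ we already know that $|\theta_0|$ is close to $\phi_c$. Since $y(0)=\tan\theta_0$, this proves the alternative (\ref{jump}).

Eqs.(\ref{ELm}) and (\ref{integral}) also give $2|\omega||v|\leq3v^2+C$, which for large $|\omega|$ excludes $|v|=1$. On each half-line $v$ is continuous and square-integrable, so $|v|<1$ everywhere. Then $|d_\pm|\leq C<|\omega|$, and Eq.(\ref{dich}) forces $\theta_0=0$.

Finally, consider the two sets of $\omega\geq0$ at which a minimizer of the first or of the second type exists. They cover the half-line. They are closed, because limits of minimizers are minimizers and the gap in Eq.(\ref{jump}) is uniform. The smallest element $\omega_1$ of the second set and the largest element $\omega_2$ of the first have the properties stated in the Introduction.

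These minimizers describe the actual random eigenfunctions. Restrict Eq.(\ref{W}) to states whose ratio $\psi_1/\psi_0$ differs by at least a fixed amount from every optimal value of $y(0)$. The construction of section \ref{sec-upper} preserves this ratio, so it bounds the restricted $W$ through the restricted infimum (\ref{I}). By the compactness argument of section \ref{sec-scaling}, the resulting exponent is strictly larger than $\kappa(\omega)$. In the limit (\ref{main}) with $E/p\to\omega$, such states therefore carry an exponentially small fraction of $W$.

\section{Discussion and Conclusion}
\label{sec-concl}

We have found the exponent of the ALS probability inside the band, for intensities from $|\psi|^2\gg1/\ell$ up to order one, without passing to the diffusion approximation. The exponents of Eqs.(\ref{normal}) and (\ref{KYtail}) are the two end points of one scaling function $\kappa(E/|\psi|^2)$.

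The scaling variable has a simple meaning. An ALS occupies about $1/|\psi|^2$ sites, and commensurability matters as long as the phase accumulated over this length because of $E\neq0$ is small. Take a fixed energy with $\sigma^2\ll|E|\ll1$, where typical states show no anomaly. As the intensity grows, the coefficient in the exponent starts at $1$, rises above $1$, and finally drops to $0.8309...$ at $|\psi|^2\gg|E|$.

The solution (\ref{instanton}) confirms the mechanism suggested in Ref.\cite{KY}. Its wings are period-doubling mirrors, $u_n\simeq\pm2(-1)^n/n$. Near the band center, their mean square is half that of the incommensurate mirror (\ref{bragg}) that produces the same decay. Part of this gain is lost in the core, where the state has to be moved towards one sublattice. The cusp (\ref{cusp}) is the cost of keeping the wings commensurate at $E\neq0$ and then releasing them.

Several questions remain open. We have treated Gaussian disorder and logarithmic accuracy only, so the pre-exponential factor known at $E=0$ \cite{KY} has not been extended to the crossover. The constants $c_0$, $\omega_1$ and $\omega_2$ are defined by variational problems without parameters, but we have not evaluated them. We expect, but have not proved, that $\omega_1=\omega_2$ and that $\kappa_0$ is the global minimum of $\kappa$.

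\appendix
\section{Norm of the decaying solution in a typical potential}

We show that ${\rm Prob}\{Q\leq C/\sigma^2\}\geq1/2$ for small $\sigma$, uniformly in $|E|\leq E_0$ and including the band center. We start from the usual weak-disorder expansion \cite{PF}. With $\alpha_j=\arg(e^{ik}\zeta_{j-1})$ and $\hat\varepsilon_j=\varepsilon_j/\sin k$, Eq.(\ref{transfer}) gives
\begin{eqnarray*}
\ln\frac{|\zeta_j|}{|\zeta_{j-1}|}=\frac{\hat\varepsilon_j}{2}\sin2\alpha_j+\frac{\hat\varepsilon_j^2}{4}\big(\cos2\alpha_j+\cos^22\alpha_j\big)+O(|\varepsilon_j|^3),\\
\alpha_{j+1}=\alpha_j+k+\hat\varepsilon_j\cos^2\alpha_j+O(\varepsilon_j^2).
\end{eqnarray*}
Take a block of $n=\lfloor\gamma/\sigma^2\rfloor$ sites, with $\gamma$ small and fixed and with an arbitrary initial phase. Put $Y=\ln|\zeta_n/\zeta_0|$. The second equation implies $(e^{2ik}-1)\sum e^{2i\alpha_j}=O(1+\sum|\varepsilon_j|)$, and therefore
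\[
\langle Y\rangle=\frac{\sigma^2}{4\sin^2k}\sum_{j=1}^n\langle\cos^22\alpha_j\rangle+O(\sigma).
\]

Let $\alpha_j^0=\alpha_1+(j-1)k$. The difference $\alpha_j-\alpha_j^0$ has root mean square $O(\sqrt\gamma)$. One iteration shows that it equals the Gaussian variable $\sum_{l<j}\hat\varepsilon_l\cos^2\alpha_l^0$, up to an error of root mean square $O(\gamma)$. For $j\geq n/2$ the variance of this variable lies between $c\gamma$ and $C\gamma$, since $\cos\alpha_l^0$ cannot be small at two consecutive sites. Hence $\langle\cos^22\alpha_j\rangle^{1/2}\geq c\sqrt\gamma-C\gamma$, and $\langle Y\rangle\geq c\gamma^2$ for small $\sigma$.

We also have $\langle e^{2|Y|}\rangle\leq\langle\max_j\|\Pi^\varepsilon_{j,0}\|^2\rangle\leq C$. Expanding in a small fixed $b>0$, we get $\langle e^{-bY}\rangle\leq1-c$ for every initial phase.

Apply this from right to left to the solution that decays at $+\infty$. Its phase at the right end of a block is independent of the disorder inside that block and to the left of it. The $i$-th block contributes to $Q$ at most $n\max\|\Pi\|^2\,|\zeta_{in}/\zeta_0|^2$, where the maximum is taken within the block. Successive conditioning gives
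\[
\langle Q^{b/2}\rangle\leq Cn^{b/2}\sum_{i\geq0}(1-c)^i\leq C\sigma^{-b},
\]
and Markov's inequality yields the required estimate.

\end{document}
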